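\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title{A short proof of the rigidity of graded regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the rigidity theorems of Kirkman, Kuzmanovich
and Zhang for homogenized enveloping algebras, Rees rings of Weyl
algebras, and quantum polynomial rings in which no nonzero element of
degree one has a normal square. The original enumeration of sums of roots of unity,
part of which was done by computer, is replaced by one inequality
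between real parts and one dimension count in degree two.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

By the Shephard-Todd-Chevalley theorem, many finite groups act on a
commutative polynomial ring with a fixed subring isomorphic to the
ring itself. For noncommutative algebras this is often impossible,
and the algebra is then called \emph{rigid}. The model is the
following theorem, in which the base field $k$ is algebraically
closed of characteristic zero, as it is throughout this paper.

\begin{theorem}[Alev-Polo \cite{AP}]
No non-trivial finite group of automorphisms of the Weyl algebra
$A_n(k)$ has fixed subring isomorphic to $A_n(k)$. If $\g,\g'$ are
semisimple Lie algebras and $U(\g)^G\cong U(\g')$ for a finite group
$G$ of automorphisms of $U(\g)$, then $G=\{1\}$ and $\g\cong\g'$.
\end{theorem}

Kirkman, Kuzmanovich and Zhang \cite{KKZ1} found graded analogues,
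and our purpose is to prove these more simply. We keep their numbering
for the three statements below. Write $H(\g)$ and $R_n$ for the Rees
rings of $U(\g)$ and $A_n(k)$ with their standard filtrations.

\begin{theorem}\label{thm0.2}
\begin{enumerate}
\item[(a)] Let $\g\ne0$ and $\g'$ be finite dimensional Lie algebras,
and assume that $\g$ has no ideal of dimension $1$. If $G$ is a finite
group of graded automorphisms of $H(\g)$ and $H(\g)^G\cong H(\g')$ as
ungraded algebras, then $G=\{1\}$ and $\g\cong\g'$.
\item[(b)] Let $n\ge1$. If $G$ is a finite group of graded
automorphisms of $R_n$ and $R_n^G\cong R_n$ as ungraded algebras, then
$G=\{1\}$.
\end{enumerate}
\end{theorem}

In \cite{KKZ1} the condition on ideals is imposed on $\g'$ as well.
The condition $\g\ne0$ is tacit there; it is needed because
$H(0)=k[z]$.

Both $H(\g)$ and $R_n$ are quantum polynomial rings
[Definition \ref{def1.1}], and there is a criterion for the rigidity
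of any such ring.

\begin{theorem}\label{thm0.3}
Let $A$ be a quantum polynomial ring in which $b^2$ is not normal for
any $0\ne b\in A_1$, and let $G\neq\{1\}$ be a finite group of graded
automorphisms of $A$. Then $A^G$ has infinite global dimension. In
particular $A^G\not\cong A$ as ungraded algebras.
\end{theorem}

\begin{corollary}\label{cor0.4}
The conclusions of Theorem \ref{thm0.3} hold for the non-PI Sklyanin
algebras of dimension at least $3$.
\end{corollary}

The overall plan is that of \cite{KKZ1}: if $A^G$ has finite global
dimension then $G$ contains a quasi-reflection, and quasi-reflections
are scarce. The second step is the long one. In
\cite[Sections 3 and 4]{KKZ1} the equations
$x_1+\dots+x_{n+2}=n$ and $x_1+\dots+x_{n+4}=n$ are solved in roots of
unity, and the unwanted solutions are excluded one at a time. The
solution of the second equation \cite[Lemma 4.1]{KKZ1} uses Maple and
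is stated without proof. Both theorems above are deduced from this
analysis. Later accounts such as \cite{KKZ2,Ki} quote its results, and
we know of no other proof.

We solve neither equation. Instead we look at an eigenvalue of least
real part, which leaves only two patterns of eigenvalues
[Lemma \ref{lem3.3}]. For each pattern a dimension count in degree two
exhibits the normal element. This proves Theorem \ref{thm0.3}, and it
recovers the classification of quasi-reflections. Theorem \ref{thm0.2}
does not need even this much: its proof is independent of Section
\ref{sec3}, since the traces of automorphisms of $H(\g)$ and $R_n$ are
given by the commutative formula. The first step also becomes shorter
[Theorem \ref{thm2.2}], as we do not have to show that $A^G$ is regular
or that $A$ is free over it.

Several ingredients are borrowed. The expansion of a Molien series at
$t=1$ is the classical way to count reflections \cite{St}, and it is
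used in \cite[Theorems 2.4 and 2.5]{KKZ1}. Lemma \ref{lem3.2} extends
the factor ring argument by which elements of order $6$ are excluded in
\cite[Section 3]{KKZ1}. A count in degree two, for the eigenvalues
$\pm i$, opens the proof of \cite[Lemma 4.2]{KKZ1}. Section \ref{sec4}
is close in part to \cite[Section 6]{KKZ1}, whose Poisson counterpart is
\cite{GVW}. No result of \cite{KKZ1} is assumed. Apart from textbook
facts, the two theorems use only that quantum polynomial rings are
Koszul and that $H(\g)$ and $R_n$ are quantum polynomial rings.

\section{General preparations}\label{sec1}

Graded algebras are connected, $A=k\oplus A_1\oplus A_2\oplus\cdots$,
with finite dimensional components. For noetherian algebras of this
kind the graded and ungraded global dimensions agree. An element $a$
is \emph{normal} if $aA=Aa$. If $g$ acts with finite order on a graded
vector space $M$, preserving degrees, we put
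\[
\Tr_M(g,t)=\sum_m \tr(g|_{M_m})\,t^m,\qquad H_M(t)=\Tr_M(1,t).
\]
All eigenvalues and traces that occur are algebraic over $\mathbb Q$.
We regard them as complex numbers by fixing an embedding into
$\mathbb C$ of the algebraic closure of $\mathbb Q$ in $k$.

\begin{definition}\label{def1.1}
A \emph{quantum polynomial ring of dimension $n$} is a noetherian
graded domain $A$ of global dimension $n$, with $H_A(t)=(1-t)^{-n}$,
which is Artin-Schelter regular: on either side, $\Ext^i_A(k,A)$ is zero
for $i\ne n$ and one dimensional for $i=n$.
\end{definition}

Such a ring is Koszul \cite[Theorem 5.11]{Sm}, that is, the $i$-th term
of the minimal free resolution of $k$ is generated in degree $i$. In
particular it is quadratic: it is generated by $A_1$, with defining
relations in $A_1\otimes A_1$.

The next lemma is due to Jing and Zhang \cite{JiZ}.

\begin{lemma}\label{lem1.2}
Let $A$ be a noetherian graded algebra of finite global dimension, and
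let $g$ be a graded automorphism of finite order.
\begin{enumerate}
\item[(a)] $\Tr_A(g,t)=1/e_g(t)$ for a polynomial $e_g$ with
$e_g(0)=1$. If $g=1$, its coefficients are integers.
\item[(b)] If $I$ is a $g$-stable graded ideal, then
$e_g(t)\Tr_{A/I}(g,t)$ is a polynomial.
\item[(c)] If $A$ is a quantum polynomial ring of dimension $n$, then
$e_g$ has degree $n$ and its leading coefficient is a root of unity.
\end{enumerate}
\end{lemma}

\begin{proof}
The minimal graded free resolution of $A/I$ has finitely many terms
$T_i\otimes A$, with each $T_i$ finite dimensional. By Maschke's theorem
the spaces of generators $T_i$ can be chosen $g$-stable, one after
another, so that $g$ acts on the resolution. Hence
\[
\Tr_{A/I}(g,t)=\Tr_A(g,t)\sum_i(-1)^i\Tr_{T_i}(g,t).
\]
The case $A/I=k$ gives (a), and the general case then gives (b). In (c),
with $A/I=k$, the space $T_i$ lies in degree $i$ and is zero for $i>n$.
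Taking $g=1$ shows that $\dim T_n=1$, and (c) follows.
\end{proof}

We also need the easy, quadratic case of a theorem of Bell and Zhang
\cite{BZ}.

\begin{lemma}\label{lem1.3}
Quadratic algebras that are isomorphic as ungraded algebras are
isomorphic as graded algebras.
\end{lemma}

\begin{proof}
Let $\phi:A'\to A$ be an isomorphism. By symmetry assume
$\dim A_1\le\dim A'_1$. Put $\m=\phi(A'_{\ge1})$, take a basis
$\{x_i\}$ of $A_1$, and choose $a_i\in k$ with $y_i=x_i-a_i\in\m$. The
$y_i$ generate $A$, so they span $\m/\m^2\cong A_1'$, and hence form a
basis of it. If $q$ is a quadratic relation of $A$, expand
\[
0=q(x)=q(y)+\ell(y)+a
\]
with $\ell$ linear and $a\in k$. Reducing modulo $\m$ and then modulo
$\m^2$ gives $a=0$ and $\ell=0$. So $x_i\mapsto y_i$ defines an
endomorphism $\tau$ of $A$, which is bijective because it preserves
terms of highest degree. Now $\tau^{-1}\phi$ maps $A'_{\ge1}$ onto
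$A_{\ge1}$. It therefore induces an isomorphism of the graded rings
associated to the powers of these ideals, which are $A'$ and $A$.
\end{proof}

\section{Quasi-reflections}\label{sec2}

In this section and the next, $A$ is a quantum polynomial ring of
dimension $n$. The following notion comes from
\cite[Definition 2.2]{KKZ1}; we include finite order in the definition.

\begin{definition}
A graded automorphism $g$ of $A$ of finite order is a
\emph{quasi-reflection} if $e_g(t)=(1-t)^{n-1}(1-\xi t)$ for some
$\xi\ne1$.
\end{definition}

By Lemma \ref{lem1.2}(c), $\xi$ is then a root of unity.

\begin{theorem}\label{thm2.2}
Let $G$ be a finite group of graded automorphisms of $A$ containing
exactly $r$ quasi-reflections. If $A^G$ has finite global dimension,
then $|G|\le2^r$. In particular, $G$ is trivial if $r=0$.
\end{theorem}

\begin{proof}
Averaging over $G$ shows that $IA\cap A^G=I$ for every right ideal $I$
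of $A^G$, and similarly on the left. So $A^G$ is noetherian, and
$H_{A^G}(t)=1/e(t)$ with $e\in\mathbb Z[t]$ by Lemma \ref{lem1.2}(a).

If $g\ne1$ then $\tr(g|_{A_1})\ne n$, so $e_g(t)\ne(1-t)^n$. As $e_g$
has degree $n$ and constant term $1$, it vanishes at $t=1$ to order
$n-1$ if $g$ is a quasi-reflection, and to order at most $n-2$
otherwise. Let $\xi_1,\dots,\xi_r$ be the scalars belonging to the
quasi-reflections in $G$. Molien's formula
$|G|H_{A^G}(t)=\sum_g\Tr_A(g,t)$ gives
\[
\frac{|G|(1-t)^n}{e(t)}
=1+(1-t)\sum_{j=1}^r\frac1{1-\xi_j}+O\bigl((1-t)^2\bigr).
\]
Therefore $e(t)=(1-t)^nf(t)$, where $f\in\mathbb Z[t]$, $f(0)=1$, and
\[
f(1)=|G|,\qquad \frac{f'(1)}{f(1)}=\sum_{j=1}^r\frac1{1-\xi_j}.
\]

Write $f(t)=\prod_{j=1}^d(1-t/\alpha_j)$. Since $H_{A^G}(t)$ converges
for $|t|<1$, every $|\alpha_j|\ge1$. The leading coefficient of $f$ is a
nonzero integer, so in fact every $|\alpha_j|=1$. Now
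$f'(1)/f(1)=\sum_{j=1}^d1/(1-\alpha_j)$, and $1/(1-u)$ has real part
$1/2$ for every $u\ne1$ on the unit circle. Comparing real parts gives
$d=r$, whence $|G|=f(1)\le2^r$.
\end{proof}

\section{Quasi-reflections of quantum polynomial rings}\label{sec3}

Fix a quasi-reflection $g$ of $A$, with scalar $\xi$, and let $V$ be its
fixed space in $A_1$. The goal of this section is the following result,
which contains \cite[Theorem 3.1 and Proposition 4.3(d)]{KKZ1}.

\begin{theorem}\label{thm3.1}
One of the following holds.
\begin{enumerate}
\item[(a)] $A_1=kx\oplus V$, where $g(x)=\xi x$ and $x$ is normal.
\item[(b)] $A_1=kx\oplus ky\oplus V$, where $g(x)=ix$, $g(y)=-iy$,
$kx^2=ky^2$, and $x^2$ is normal.
\end{enumerate}
\end{theorem}

Let $d_m(\lambda)$ be the multiplicity of the eigenvalue $\lambda$ of $g$
on $A_m$. The coefficient of $t^m$ in
\[
H_A(t)-\Tr_A(g,t)=\frac{(1-\xi)t}{(1-t)^n(1-\xi t)}
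\]
is $\sum_\lambda(1-\lambda)d_m(\lambda)$. Thus
\begin{align}
\sum_\lambda(1-\lambda)\,d_1(\lambda)&=1-\xi,\tag{3.1.1}\label{E1}\\
\sum_\lambda(1-\lambda)\,d_2(\lambda)&=(n-1)(1-\xi)+(1-\xi^2).
\tag{3.1.2}\label{E2}
\end{align}
We mostly use the real parts of these identities. For $|\lambda|=1$ put
$w(\lambda)=1-\re\lambda$. Then $w(\lambda)>0$ unless $\lambda=1$, and
$w(\lambda)+w(-\lambda)=2$.

\begin{lemma}\label{lem3.2}
Let $\lambda\notin\{1,\xi\}$ be an eigenvalue of $g$ on $A_1$. Then
$\lambda^2=\mu\nu$ for some eigenvalues $\mu,\nu$ of $g$ on $A_1$, both
different from $\lambda$.
\end{lemma}

\begin{proof}
Let $U\subseteq A_1$ be the $\lambda$-eigenspace, and let $\pi$ be the
projection onto $U$ along the other eigenspaces. If the assertion fails,
then $U\otimes U$ is the whole $\lambda^2$-eigenspace of
$A_1\otimes A_1$. So $\pi\otimes\pi$ is a polynomial in $g\otimes g$, and
it preserves the space of relations of $A$. Hence $\pi$ extends to a
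graded endomorphism of $A$ commuting with $g$. Its image is the
subalgebra $C$ generated by $U$, on which $g$ has trace $H_C(\lambda t)$.

By Lemma \ref{lem1.2}(b), $e_g(t)H_C(\lambda t)$ is a polynomial. Since
$e_g(\lambda^{-1})\ne0$, the series $H_C(s)$ stays bounded as
$s\to1^-$. But $A$ is a domain, so $C_m\ne0$ for all $m$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem3.3}
The list of eigenvalues of $g$ on $A_1$ other than $1$, with
multiplicities, is either $(\xi)$ or $(\lambda,-\lambda)$ for some
$\lambda\ne\pm1$. In the second case $\xi=-1$.
\end{lemma}

\begin{proof}
By \eqref{E1} the list is not empty, and if it has one entry, that entry
is $\xi$. Suppose it has at least two. The real part of \eqref{E1} shows
that every eigenvalue $\lambda$ satisfies $w(\lambda)<w(\xi)\le2$, and so
differs from $\xi$.

Choose $\lambda$ with least real part, say $\rho$. Take $\mu,\nu$ as in
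Lemma \ref{lem3.2}, with $\re\mu\le\re\nu$. The numbers $\mu/\lambda$ and
$\nu/\lambda$ are complex conjugates different from $1$, so
$\mu+\nu=2c\lambda$ with $-1\le c<1$. Therefore
\[
\rho\le\re\mu\le c\rho .
\]
Since $c<1$ we get $\rho\le0$, and then $c\ge-1$ gives
$\re\mu\le-\rho$. In other words,
\[
w(\lambda)+w(\mu)\ge2\ge w(\xi).
\]
In particular $\mu\ne1$. As $\mu\ne\lambda$, the real part of \eqref{E1}
forces equality throughout. So $\xi=-1$ and the list is
$(\lambda,\mu)$. Finally \eqref{E1} gives $\mu=-\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3.1}]
Since $A$ is a domain, $\dim xV=\dim Vx=\dim V$ for $0\ne x\in A_1$.

Suppose first that $A_1=kx\oplus V$ with $g(x)=\xi x$. On $xV+Vx$ and
$kx^2$ the map $g$ acts by the distinct scalars $\xi$ and $\xi^2$. The
real part of \eqref{E2} gives
\[
w(\xi)\dim(xV+Vx)+w(\xi^2)\le(n-1)w(\xi)+w(\xi^2).
\]
Hence $xV=Vx$. It follows that $xA_1=A_1x$, so $x$ is normal.

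Otherwise, by Lemma \ref{lem3.3}, $\xi=-1$ and $A_1=kx\oplus ky\oplus V$,
with $g(x)=\lambda x$, $g(y)=-\lambda y$ and $\lambda\ne\pm1$. Then $g$
acts by four distinct scalars on the following subspaces of $A_2$.
\[
\begin{array}{l|cccc}
\text{subspace}&xV+Vx&yV+Vy&kx^2+ky^2&kxy+kyx\\ \hline
\text{scalar}&\lambda&-\lambda&\lambda^2&-\lambda^2\\
\text{dimension at least}&n-2&n-2&1&1
\end{array}
\]
These lower bounds already contribute $2(n-2)+2$ to the real part of the
left side of \eqref{E2}, and the right side equals $2(n-1)$. So each
bound is attained, provided its scalar is not $1$. In particular
$xV=Vx$ and $kx^2=ky^2$. Thus $x^2$ commutes with $x$ and $y$, and
$x^2V=Vx^2$. Hence $x^2$ is normal.

It remains to identify $\lambda$, although rigidity does not require
this. If $-\lambda^2\ne1$, then also $kxy=kyx$, so the multiplication map
$(kx+ky)^{\otimes2}\to A_2$ has a two dimensional kernel. Over an
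algebraically closed field, any two dimensional space of $2\times2$
matrices contains a matrix of rank one. This gives zero divisors in $A$.
Hence $\lambda=\pm i$, and (b) holds after interchanging $x$ and $y$ if
necessary.
\end{proof}

\section{Rigidity theorems}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
If $A^G$ had finite global dimension, $G$ would contain a
quasi-reflection by Theorem \ref{thm2.2}. In both cases of Theorem
\ref{thm3.1} there is a nonzero $x\in A_1$ with $x^2$ normal, contrary to
the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.4}]
This deduction is the one in \cite[Corollary 6.3]{KKZ1}. A Sklyanin
algebra $S$ of dimension $n\geq3$ is a quantum polynomial ring. It maps
onto a twisted homogeneous coordinate ring $B$ of an elliptic curve,
bijectively in degree one, and $B$ is a domain with $\dim B_m=nm$ for
$m\ge1$ \cite{ATV,SS,TV}. If $S$ is not PI, every nonzero graded ideal of
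$B$ has finite codimension \cite{RRZ}. If $0\ne b\in S_1$ had normal
square, then $b^2B$ would be a nonzero ideal of codimension $2n$ in every
degree $m\ge3$, which is impossible. So Theorem \ref{thm0.3} applies.
\end{proof}

We turn to Theorem \ref{thm0.2}. Each of $A=H(\g)$ and $A=R_n$ is
generated by $A_1=L\oplus kz$, with $z$ central, subject to
\[
uv-vu=[u,v]z\quad\text{for }H(\g),\qquad
uv-vu=\omega(u,v)z^2\quad\text{for }R_n,
\]
where $u,v\in L$. Here $L=\g$ in the first case, and $(L,\omega)$ is a
symplectic space of dimension $2n$ in the second. Both algebras are
quantum polynomial rings (see \cite[Section 12]{Sm} and \cite[3.6]{Le}),
and $A/zA$ is the commutative polynomial ring $k[L]$. We identify $L$
with $A_1/kz$.

Assume from now on that $n\geq 1$, and that $\g\ne0$ has no ideal of
dimension $1$. Then $\g$ has zero center, so in both cases the central
elements of $A_1$ are the multiples of $z$. A graded automorphism $g$
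therefore satisfies $g(z)=cz$ for some $c\in k^\times$, and it induces a
map $\bar g$ on $L$. Applying $g$ to the relations gives, respectively,
\begin{equation}
[\bar gu,\bar gv]=c\,\bar g[u,v],\qquad
\omega(\bar gu,\bar gv)=c^2\omega(u,v).\tag{4.0.1}\label{E3}
\end{equation}

\begin{lemma}\label{lem4.1}
The algebra $H(\g)$ has no quasi-reflection. Every quasi-reflection of
$R_n$ has $\bar g=1$ and $c=-1$.
\end{lemma}

\begin{proof}
Since $z$ is not a zero divisor,
$(1-ct)\Tr_A(g,t)=\Tr_{k[L]}(\bar g,t)$ for $g$ of finite order. Thus
$e_g(t)=(1-ct)\det(1-t\bar g)$, and a quasi-reflection is of one of two
kinds.

Case 1: $\bar g=1$ and $c\ne1$. For $H(\g)$, \eqref{E3} makes $\g$
abelian, which is excluded. For $R_n$ it gives $c=-1$.

Case 2: $c=1$ and $L=kx\oplus L^{\bar g}$, where $\bar gx=\xi x$ and
$\xi\ne1$. For $H(\g)$, \eqref{E3} shows that $[L^{\bar g},x]$ lies in the
$\xi$-eigenspace $kx$. So $kx$ is an ideal, which is excluded. For $R_n$
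it shows that $\bar g$ is symplectic, contradicting $\det\bar g=\xi\ne1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
In both parts the fixed subring has finite global dimension, so Theorem
\ref{thm2.2} applies.

(a) By Lemma \ref{lem4.1} and Theorem \ref{thm2.2}, $G$ is trivial. Lemma
\ref{lem1.3} then gives a graded isomorphism $\psi:H(\g')\to H(\g)$. It
sends the central generator $z'$ to $cz$ for some $c\ne0$, and so induces
a linear bijection $\bar\psi:\g'\to\g$. As in \eqref{E3},
$[\bar\psi u,\bar\psi v]=c\,\bar\psi[u,v]$. Hence $c^{-1}\bar\psi$ is an
isomorphism of Lie algebras.

(b) If $g,h\in G$ are quasi-reflections, then $gh^{-1}$ is the identity
on $kz$ and on $L$ by Lemma \ref{lem4.1}. Having finite order, it is the
identity. So $G$ contains at most one quasi-reflection. If $G$ is not
trivial, Theorem \ref{thm2.2} gives $G=\{1,g\}$ with $g$ a
quasi-reflection.

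The fixed space $V$ of $g$ in degree one is a complement to $kz$. The
ordered monomials in a basis of $V$, multiplied by the powers of $z$, form
a basis of $R_n$. As $g(z)=-z$, the fixed subring is generated by $V$ and
$z^2$. But $z^2$ is a commutator of two elements of $V$, so $R_n^G$ is
generated by $2n$ elements. The algebra $R_n$ is not, because
$\dim\m/\m^2=2n+1$ for $\m=(R_n)_{\ge1}$. Therefore
$R_n^G\not\cong R_n$.
\end{proof}

\end{document}
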